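# Exact Extinction Laws for Epidemics in Lattice Models with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extinction of the contact process with quenched disorder is studied on the $d$-dimensional lattice without any decoupling of the master equation. The ideal lattice built from the most favourable rates is assumed to be in the absorbing state, but it can be arbitrarily close to criticality. It is proved that, for weak disorder, the decay rate is given by the ground-state energy of an Anderson Hamiltonian with renormalized parameters, with a controlled relative error. For independent disorder of arbitrary strength, the decay rate of a finite sample and the disorder-averaged number of infected sites are found, including the Lifshitz corrections to exponential decay and their exact coefficients. The same is done for a single realization under a mild moment condition. No regularity of the distribution near its edge is required.

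## I. Introduction

The time needed for an epidemic to die out in a heterogeneous population is a basic quantity in epidemiology and in the theory of non-equilibrium phase transitions. Its standard model is the contact process [1,2], in which infected sites pass the infection to their neighbours with rate $w$ and recover with rate $\varepsilon$. On an ideal lattice, the epidemic disappears exponentially fast whenever $\eta=w/\varepsilon$ is below the critical value $\eta_c$ [3,4].

With quenched disorder, the absorbing state splits into two regions. If the most favourable rates are supercritical, rare clusters produce the slow relaxation of the Griffiths phase, which has received most of the attention [5–8]. If they are subcritical, the decay is exponential, and this region is usually described as conventional [8].

The second region was examined by Taraskin, Ludlam, Neugebauer and Gilligan [9]. They neglected the simultaneous occupation of neighbouring sites, which requires $\eta\ll\eta_c$, and obtained a linear equation governed by an Anderson Hamiltonian. Using the coherent potential approximation and numerical calculations, they concluded that disorder with fixed mean rates delays extinction. For linear equations of this type, the long-time behaviour is controlled by Lifshitz tails [10]. It is known rigorously for binary traps [11–13] and, through the work of Biskup and König [14], for bounded potentials with regularly varying tails. A similar effect is known for the disordered Glauber chain, where the one-spin equations close exactly [15]. These results do not apply to the contact process itself. Its equations do not close, and linearization makes an error of order $t$ in the exponent, which exceeds the entire Lifshitz term.

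The aim of this paper is to remove the linearization. We show that the exact process is described by an Anderson Hamiltonian with a renormalized band edge, hopping constant and potential. Our main result is the set of extinction laws (19)–(21), which hold throughout the region where the most favourable rates are subcritical. The leading exponential rate in these laws is the one expected from rare-region arguments. To our knowledge, the mapping and the correction terms have not been established for the contact process before, even in the dilute regime.

The approach builds on the quasi-stationary theory of the ideal subcritical process [16,17], and in particular on the harmonic function and the conditioned process studied by Swart [18] and by Sturm and Swart [19]. The idea of treating a subcritical cluster as an effective random walk which interacts with inhomogeneities comes from Ornstein–Zernike theory. It was applied to percolation with one defect line in Ref. [20].

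The model is defined in Sec. II. Section III treats the ideal lattice, weak disorder and arbitrary disorder in turn. The results are discussed in Sec. IV and summarized in Sec. V. The technical parts of the proofs are in three Appendices.

## II. Formulation of the problem

Consider the lattice $\mathbb Z^d$, $d\ge1$. An infected site $x$ recovers with rate $\varepsilon_x$. Infection passes along a nearest-neighbour bond $e$, in either direction, with rate $w_e$. We write
$$
\varepsilon_x=\varepsilon+a_x,\qquad w_e=w-b_e,\qquad a_x\ge0,\quad 0\le b_e\le w, \tag{1}
$$
and call $a_x$ and $b_e$ the defects. The ideal lattice without defects is assumed to satisfy
$$
0<w/\varepsilon<\eta_c . \tag{2}
$$

Let $\xi_t$ be the set of infected sites. For an epidemic started from the single site $x$, the survival probability and the mean number of infected sites are
$$
P_x(t)=\mathbb P_x(\xi_t\neq\emptyset)\le I_x(t)=\mathbb E_x|\xi_t| .
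$$
The symbols $\mathbb P$ and $\mathbb E$ refer to the dynamics, while $\mathrm{Prob}$ and angular brackets refer to the disorder. Positive constants $c$ and $C$ can change from line to line, and $\sim$ means that the ratio tends to one.

We use two standard consequences of the graphical construction [2]. The process is monotone: $\xi_t$ increases with the initial set and the infection rates, and decreases with the recovery rates. It is also additive: the process started from a set is the union of those started from its sites. It follows that $\sup_xI_x(t)$ is submultiplicative, so that the decay rate
$$
\Gamma=-\lim_{t\to\infty}t^{-1}\ln\sup_xI_x(t) \tag{3}
$$
exists. Its value for the ideal lattice is denoted by $\gamma$. On that lattice $I(t)\ge e^{-\gamma t}$, and clearly $\gamma\le\varepsilon$. The only further input about the contact process is the theorem that $\gamma>0$ under condition (2) [3,4].

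For a finite set $U$, let $\tau$ be the extinction time of the process restricted to $U$ and started with all of $U$ infected. The rate
$$
\Gamma_U=-\lim_{t\to\infty}t^{-1}\ln\mathbb P(\tau>t) \tag{4}
$$
is the gap of the exact Liouville operator of the sample. It does not increase when $U$ is enlarged. Submultiplicativity of $\mathbb P(\tau>t)$ and additivity give
$$
\sum_{x\in U}P_x(t)\ge e^{-\Gamma_Ut}. \tag{5}
$$

## III. Solution

An epidemic which survives for a long time in the absorbing state returns frequently to a state with just one infected site. The positions of this site form a random walk. We first construct this walk for the ideal lattice and then find how the defects change the weights of its steps.

### A. Ideal lattice

There is an increasing function $h(A)$ of finite sets, invariant under the lattice symmetries, such that $h(\emptyset)=0$ and, for $A\ne\emptyset$ (see Appendix A),
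$$
1\le h(A)\le|A|,\qquad \mathbb E_Ah(\xi_t)=e^{-\gamma t}h(A). \tag{6}
$$
Weighting trajectories by $e^{\gamma t}h(\xi_t)/h(\xi_0)$ defines a Markov process $\hat{\mathbb P}$ which never dies. Its rate for a jump $A\to B$ is the original rate multiplied by $h(B)/h(A)$.

Start from the origin. Let $T$ be the first time after the first jump at which exactly one site is infected, and let $X$ be that site. We call the trajectory on $[0,T]$ an excursion. Since $h=1$ on single sites, any event $\mathcal O$ determined by the excursion satisfies
$$
\hat{\mathbb P}(\mathcal O,\,T<\infty)=\mathbb E_0\big[e^{\gamma T};\ \mathcal O,\ T<\infty\big]. \tag{7}
$$
Let $W$ be the number of jumps in the excursion plus $\int_0^T|\xi_t|\,dt$. This quantity bounds the duration, the spatial extent and the number of infected sites. It is shown in Appendix A that, everywhere in the region (2),
$$
\hat{\mathbb E}\,e^{cW}<\infty\quad\text{for some }c>0 . \tag{8}
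$$

With $\mu=\hat{\mathbb E}T$, we can therefore define three effective parameters,
$$
\begin{aligned}
D&=\frac{\hat{\mathbb E}|X|^2}{2d\mu},\\
\alpha&=\frac1\mu\,\hat{\mathbb E}\int_0^T\sum_{z\in\xi_t}\Big[1-\frac{h(\xi_t\setminus z)}{h(\xi_t)}\Big]dt,\\
\beta&=\frac1{d\mu}\,\hat{\mathbb E}\int_0^T\sum_{\substack{z\in\xi_t,\ y\notin\xi_t\\|y-z|=1}}\Big[\frac{h(\xi_t\cup y)}{h(\xi_t)}-1\Big]dt .
\end{aligned} \tag{9}
$$
They are finite, strictly positive and depend only on $d$, $w$ and $\varepsilon$. The first is the diffusion constant of the effective walk.

### B. Weakly disordered lattice

Attach to each site $x$ the defect $a_x$ and the defects of the $d$ bonds leaving $x$ in the positive directions $\mathbf e_i$. The renormalized Anderson Hamiltonian on $\ell^2(\mathbb Z^d)$ is
$$
H=-D\nabla^2+V,\qquad V_x=\alpha a_x+\beta\sum_{i=1}^d b_{\{x,x+\mathbf e_i\}}, \tag{10}
$$
where $\nabla^2$ is the lattice Laplacian. Let $E_0$ be the bottom of its spectrum. The mapping is expressed by the following statement.

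*There are constants $u_0,C>0$, depending only on $d$, $w$ and $\varepsilon$, such that every configuration of defects with $0\le V_x\le u\le u_0$ for all $x$ satisfies*
$$
|\Gamma-\gamma-E_0|\le C\sqrt u\,E_0 . \tag{11}
$$

No randomness is assumed here. The error in Eq. (11) is relative, so the formula remains useful in the band tail, where $E_0\ll u$.

To derive it, let $L_x$ be the ratio of the probability densities of an excursion, translated to start at $x$, in the disordered and ideal lattices. By Eq. (7), the Laplace transform of one step in the disordered lattice is
$$
K(x,y)\equiv\mathbb E_x\big[e^{(\gamma+E)T};\ T<\infty,\ \xi_T=\{y\}\big]
=\hat{\mathbb E}\big[e^{ET}L_x;\ X=y-x\big]. \tag{12}
$$
This kernel is not symmetric, but its quadratic form is close to that of a Hermitian operator. Define
$$
H'=\Theta+V,\qquad (f,\Theta f)=\frac1{2\mu}\hat{\mathbb E}\,\|f(\cdot+X)-f\|^2 . \tag{13}
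$$
It is shown in Appendix B that $\inf\operatorname{spec}H'=[1+O(u)]E_0$ and that, for real $f$ with $\|f\|=1$ and $|E|\le2u$,
$$
\mu^{-1}\big(f,(1-K)f\big)=[1+O(\sqrt u)]\,(f,H'f)-[1+O(u)]\,E . \tag{14}
$$

Two bounds are then obtained in the same Appendix by summing over the number of excursions. The first is
$$
I_x(t)\le t^C\exp\big\{-[\gamma+(1-C\sqrt u)E_0]\,t\big\},\qquad t\ge1/u . \tag{15}
$$
The second needs $V\le u$ only on a finite set $U$. Let $f\ge0$ with $\|f\|=1$, and suppose that $U$ contains all sites within distance $r$ of the support of $f$. Then
$$
\Gamma_U-\gamma\le(1+C\sqrt u)\,(f,H'f)+Ce^{-cr}, \tag{16}
$$
provided that the right-hand side does not exceed $2u$.

Equation (15) gives the lower bound on $\Gamma$ in Eq. (11). For the upper bound, note that $\Gamma\le\Gamma_U$ by Eq. (5). Replacing $f$ by $|f|$ does not increase $(f,H'f)$, so $\inf\operatorname{spec}H'\le u$ can be approached by non-negative $f$ of finite support. It remains to let $r\to\infty$ in Eq. (16).

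### C. Disorder of arbitrary strength

Now let all the rates be independent, with one distribution for sites and another for bonds. At least one of them is assumed to be non-degenerate. We take $\varepsilon$ to be the lower end of the support of $\varepsilon_x$ and $w$ the upper end of the support of $w_e$, and assume Eq. (2). The $V_x$ are then independent and identically distributed, and their support starts at zero. Define
$$
\psi(v)=-\ln\mathrm{Prob}(V_0\le v),\qquad\psi(\infty)=0 . \tag{17}
$$
The energy of the optimal fluctuation with logarithmic cost $s$ is
$$
\mathcal E(s)=\inf\Big\{\int_{\mathbb R^d}\big(D|\nabla g|^2+vg^2\big)\,dy:\ \int g^2dy=1,\ \int\psi(v)\,dy\le s\Big\}, \tag{18}
$$
where $g\in H^1(\mathbb R^d)$ and $v:\mathbb R^d\to[0,\infty]$ is measurable. Variational problems of this kind are familiar from the linear theory [10,14].

*For cubes $\Lambda$ of $N$ sites centred at the origin, with probability one,*
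$$
\Gamma_\Lambda-\gamma\sim\mathcal E(\ln N),\qquad N\to\infty . \tag{19}
$$
*The disorder-averaged number of infected sites satisfies*
$$
-\ln\langle I_0(t)\rangle-\gamma t\sim M(t)\equiv\inf_{s>0}\,[\,s+t\,\mathcal E(s)\,],\qquad t\to\infty . \tag{20}
$$
*If, in addition, $\varepsilon_x$ and $\ln w_e$ have finite moments of all orders, then with probability one*
$$
-\ln I_0(t)-\gamma t\sim t\,\mathcal E(d\ln t). \tag{21}
$$
*Equations (20) and (21) also hold with $P_0(t)$ in place of $I_0(t)$.*

The proof uses three facts established in Appendix C. First, $\mathcal E(s)$ decreases to zero, and
$$
\mathcal E(s)\ge cs^{-2/d}\quad(s\ge1),\qquad \mathcal E(s)\le\mathcal E(\theta s)\le\theta^{-2/d}\mathcal E(s)\quad(0<\theta\le1). \tag{22}
$$

Second, fix $0<\delta<1/3$. For every large $s$ there is a lattice ball $U$ with at most $Cs$ sites such that
$$
\mathrm{Prob}\big[\Gamma_U\le\gamma+(1+\delta)\mathcal E(s)\big]\ge e^{-s}. \tag{23}
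$$

The third fact concerns truncated disorder. Multiply the defects attached to each $x\in\Lambda$ by $\min(1,u/V_x)$. For $x\notin\Lambda$, set $a_x=u/\alpha$ and remove the attached bond defects. The potential becomes $\min(V_x,u)$ in $\Lambda$ and $u$ outside. Let $E_\Lambda$ be the corresponding value of $E_0$, which does not increase with $\Lambda$. If $u$ is fixed and small enough, then for all large $s$ and all cubes
$$
\mathrm{Prob}\big[E_\Lambda\le(1-\delta)\mathcal E(s)\big]\le CNe^{-(1-\delta)s}. \tag{24}
$$

Truncation can only enhance the epidemic inside $\Lambda$. Therefore Eq. (15) gives, for small $u$ and large $t$,
$$
\Gamma_\Lambda\ge\gamma+(1-\delta)E_\Lambda,\qquad I_0(t)\le t^Ce^{-[\gamma+(1-\delta)E_{\Lambda(t)}]t}. \tag{25}
$$
Here $\Lambda(t)$ has side proportional to $t$. The contribution of epidemics which leave it is negligible by Eq. (A2).

*Finite sample.* Put $s=(1+3\delta)\ln N$ in Eq. (24). The probability is then at most $CN^{-\delta}$, which is summable over cubes with geometrically growing sides. The Borel–Cantelli lemma, monotonicity in $\Lambda$ and Eq. (22) give
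$$
E_\Lambda\ge[1-O(\delta)]\,\mathcal E(\ln N) \tag{26}
$$
for all large cubes, with probability one.

Next put $s=(1-\delta)\ln N$ in Eq. (23). The cube contains at least $cN/\ln N$ disjoint translates of $U$. The probability that all of them fail the inequality in Eq. (23) is at most $\exp(-cN^\delta/\ln N)$, which is summable. Hence eventually $\Gamma_\Lambda-\gamma\le[1+O(\delta)]\mathcal E(\ln N)$. Together with Eqs. (25) and (26), this proves Eq. (19) as $\delta\to0$.

*Average over disorder.* The properties of $\mathcal E$ imply $ct^{d/(d+2)}\le M(t)=o(t)$, so powers of $t$ are immaterial. Translational invariance and Eqs. (5) and (23) give
$$
\langle P_0(t)\rangle\ge(Cs)^{-1}\exp\{-s-\gamma t-(1+\delta)t\,\mathcal E(s)\}.
$$
Choose $s$ for which $s+t\mathcal E(s)\le M(t)+1$. Such an $s$ diverges with $t$ and is smaller than $t$, which gives the required lower bound.

For the upper bound, divide the range of $E_{\Lambda(t)}$ at the points $(1-\delta)\mathcal E(s)$, with integer $s$ running from a large constant $s_0$ to $\lfloor t\rfloor$. By Eq. (24),
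$$
\big\langle e^{-(1-\delta)tE_{\Lambda(t)}}\big\rangle
\le e^{-ct}+Ct^d\sum_{s=s_0}^{\lfloor t\rfloor}e^{-(1-\delta)s-(1-\delta)^2t\mathcal E(s+1)}
\le t^Ce^{-(1-\delta)^2M(t)},
$$
where $e^{-ct}$ accounts for the two extreme intervals. Substitution in Eq. (25) proves Eq. (20).

*Single realization.* The upper bound on $I_0(t)$ follows from Eqs. (25) and (26). For the lower bound, take a cube $\Lambda$ of side $n\sim t^{1-\delta}$. By Eq. (5), it contains a site $x$ with $P_x(t)\ge n^{-d}e^{-\Gamma_\Lambda t}$.

The moment condition and the Borel–Cantelli lemma imply that eventually all $\varepsilon_y$ and $|\ln w_e|$ in $\Lambda$ are below $n^\delta$. Infection crosses a bond $e=\{y,z\}$ in unit time with probability at least $(1-e^{-w_e})e^{-\varepsilon_y-\varepsilon_z}\ge ce^{-3n^\delta}$. It thus reaches $x$ with probability at least $\exp(-Cn^{1+\delta})$, and
$$
P_0(t)\ge n^{-d}\exp\big(-Ct^{1-\delta^2}-\Gamma_\Lambda t\big).
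$$
Since $t^{1-\delta^2}=o[t\,\mathcal E(d\ln t)]$, Eq. (21) follows from Eqs. (19) and (22).

## IV. Discussion

For the distributions commonly used, the extinction laws become explicit. Let $\omega_d$ be the volume of the unit ball and $\kappa_d$ its lowest Dirichlet eigenvalue. If $\psi(\theta v)\sim\psi(v)$ as $v\to0$ for every $\theta>0$, then (see Appendix C)
$$
\mathcal E(s)\sim D\kappa_d\,\rho_s^{-2},\qquad\text{where}\quad\omega_d\rho_s^d\,\psi(\rho_s^{-2})\sim s . \tag{27}
$$
For binary disorder or dilution, $p=\mathrm{Prob}(V_0=0)$ is positive, and
$$
\mathcal E(s)\sim D\kappa_d\Big(\frac{\omega_d|\ln p|}{s}\Big)^{2/d},\qquad
M(t)\sim\frac{d+2}{2}\big(\omega_d|\ln p|\big)^{\frac2{d+2}}\Big(\frac{2D\kappa_dt}{d}\Big)^{\frac d{d+2}}. \tag{28}
$$

The model of Ref. [9] is a square lattice with constant recovery rate $\varepsilon$ and infection rates uniform on $[w_0-\Delta,w_0+\Delta]$, where $0<\Delta\le w_0$. Here $\psi(v)\sim2\ln(1/v)$ and $\kappa_2=j_0^2$, with $j_0\simeq2.405$ the first zero of the Bessel function $J_0$. Whenever $(w_0+\Delta)/\varepsilon<\eta_c$, we obtain
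$$
\begin{aligned}
\Gamma_\Lambda&=\gamma+[2\pi j_0^2D+o(1)]\,\frac{\ln\ln N}{\ln N},\\
\ln\langle I_0(t)\rangle&=-\gamma t-[2j_0+o(1)]\sqrt{\pi Dt\ln t},\\
\ln I_0(t)&=-\gamma t-[\pi j_0^2D+o(1)]\,\frac{t\ln\ln t}{\ln t}.
\end{aligned} \tag{29}
$$
The parameters $\gamma$ and $D$ belong to the ideal lattice with $w=w_0+\Delta$. In Ref. [9], the maximum eigenvalue of the linearized problem appeared to saturate below the band edge of that lattice. For the exact process, Eq. (29) shows that the edge is reached, but only logarithmically in $N$.

The main conclusion of Ref. [9] can now be proved outside the dilute regime. Suppose that the rates are bounded and not both constant, and that their means satisfy $0<\bar w/\bar\varepsilon<\eta_c$. Condition (2) on the extreme rates is not needed. Choose a different subcritical pair $w'\ge\bar w$, $\varepsilon'\le\bar\varepsilon$ such that the events $w_e\ge w'$ and $\varepsilon_x\le\varepsilon'$ have positive probability. Any fixed finite region then has only such rates with positive probability. Equations (5) and (16), the latter with $V=0$, give the first inequality in
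$$
\liminf_{t\to\infty}t^{-1}\ln\langle P_0(t)\rangle\ge-\gamma(w',\varepsilon')>-\gamma(\bar w,\bar\varepsilon). \tag{30}
$$
The second follows from monotonicity and Eq. (11) with a small constant potential. Thus disorder with fixed means strictly slows the extinction in the whole absorbing state of the ordered system.

As a consistency check, which is not used in the proofs, consider $\eta\to0$. Keeping only excursions with two jumps and putting $h(A)=|A|$ in Eq. (9) gives $D=w$, $\alpha=1$ and $\beta=2$. Equation (10) then reduces to the band-edge form of the Hamiltonian of Ref. [9].

The results have two limitations. No rate of convergence is given in Eqs. (19)–(21), so they need not be accurate for small samples. Also, the constants in Eq. (11) are not claimed to be uniform as $w/\varepsilon\to\eta_c$. The clean critical point and the Griffiths phase, where other laws are expected [5,8], are not covered by Eqs. (19)–(21).

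## V. Conclusions

We have mapped the exact subcritical contact process with weak disorder to an Anderson Hamiltonian whose parameters are defined by the ideal lattice [Eqs. (9)–(11)]. Because the error of the mapping is relative, it can be combined with monotonicity to treat disorder of any strength. This gives the decay rate of a finite sample and the averaged and single-realization extinction laws, with exact coefficients of their correction terms [Eqs. (19)–(21)]. They hold in every dimension whenever the most favourable rates are subcritical.

## Appendix A: Excursions in the ideal lattice

In this Appendix, we derive Eqs. (6) and (8) and the properties of the parameters (9). Let $\mathcal L$ be the generator, and define
$$
G_s(A)=\int_0^\infty e^{st}\,\mathbb E_A|\xi_t|\,dt,\qquad s<\gamma .
$$

*Total size.* We have $\mathcal LG_0(A)=-|A|$. By monotonicity and additivity, one jump changes $G_0$ by at most $\chi=G_0(\{0\})$. The total jump rate is at most $q|A|$, with $q=\varepsilon+2dw$.

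Let $W_t$ be the number of jumps up to time $t$ plus $\int_0^t|\xi_{t'}|dt'$. For small $\theta>0$, the inequality $e^z-1\le z+z^2$ ($|z|\le1$) shows that the drift of $\exp[\theta G_0(\xi_t)+\theta^2W_t]$, divided by its value, is at most
$$
|\xi_t|\,\big\{-\theta+\theta^2+q\,[\theta^2+(\theta\chi+\theta^2)^2]\big\}\le0 .
$$
This process is therefore a positive supermartingale, and
$$
\mathbb E_0\,e^{\theta^2W_\infty}\le e^{\theta\chi}. \tag{A1}
$$
Consequently, for a large constant $C_1$ and $t\ge1$,
$$
\mathbb E_0[\,1+W_\infty;\ W_\infty>C_1t\,]\le e^{-(\gamma+1)t}. \tag{A2}
$$
By monotonicity, this bounds the contribution to $I_x(t)$ of epidemics which ever travel farther than $C_1t$, for any defects.

*Harmonic function.* We follow the resolvent construction of Ref. [18]. The ratios $h_s=G_s/G_s(\{0\})$ are increasing in $A$, symmetric, and lie between $1$ and $|A|$ for $A\neq\emptyset$. Let $h$ be a pointwise limit along a sequence $s\uparrow\gamma$. The Markov property gives
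$$
\mathbb E_AG_s(\xi_t)=e^{-st}\Big[G_s(A)-\int_0^te^{st'}\mathbb E_A|\xi_{t'}|\,dt'\Big].
$$
Since $G_s(\{0\})\ge(\gamma-s)^{-1}\to\infty$, division by $G_s(\{0\})$ and dominated convergence yield Eq. (6).

*Return time.* We use a geometric drift argument [21] with
$$
\Phi(A)=\sum_{x,y\in A}e^{\theta|x-y|}.
$$
Choose a time $m$ with $I(m)\le e^{-\gamma m/2}/3$, which is possible because $\gamma>0$. By Eq. (A1), $\theta>0$ can then be chosen so small that $\mathbb E_0\Phi(\xi_m)<\infty$ and
$$
\phi\equiv\mathbb E_0\sum_{z\in\xi_m}e^{\theta|z|}\le e^{-\gamma m/2}/2 .
$$

The process started from $A$ can be realized inside the union of independent processes started from the sites of $A$. To see this, let the descendants of each initial site use their own graphical construction, and suppress infections of occupied sites. Separating pairs which belong to the same independent process from the other pairs, we obtain
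$$
\mathbb E_A\Phi(\xi_m)\le|A|\,\mathbb E_0\Phi(\xi_m)+\phi^2\,\Phi(A). \tag{A3}
$$

A bound on $\Phi(A)/|A|$ bounds both $|A|$ and the diameter of $A$. Hence there is a family $\mathcal S$ of sets, finite up to translations, such that $F=\Phi/h\ge1$ satisfies
$$
\hat{\mathbb E}_AF(\xi_m)\le\tfrac12F(A)+C_2\mathbf 1_{\mathcal S}(A).
$$
For $A\in\mathcal S$ we have $\hat{\mathbb P}_A(|\xi_m|=1)\ge c_2>0$. With $C_3=2C_2/c_2$, it follows that
$$
\hat{\mathbb E}_A\big[F(\xi_m)+C_3;\ |\xi_m|>1\big]\le\tfrac12F(A)+C_3\le\frac{C_3+1/2}{C_3+1}\,[F(A)+C_3].
$$
By iteration, the probability that $|\xi_t|>1$ at all times $m,2m,\dots,nm$ decays geometrically in $n$. The first jump of an excursion occurs after an exponential time and creates a pair of neighbours. Thus $\hat{\mathbb P}(T>t)\le Ce^{-ct}$.

Finally, Eq. (7) gives
$$
\hat{\mathbb P}(W>n)\le\hat{\mathbb P}(T>\delta n)+e^{\gamma\delta n}\,\mathbb P_0(W_\infty>n).
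$$
For small $\delta$ both terms decay exponentially, by Eq. (A1). This proves Eq. (8).

*Effective parameters.* Each nearest-neighbour value of $X$ has positive probability, so $D>0$. The integrands defining $\alpha$ and $\beta$ are non-negative because $h$ increases, and the first equals one for a single site. The value $h_2$ of $h$ on a pair of neighbours obeys $-\gamma h_2=\mathcal Lh\ge2\varepsilon(1-h_2)$. Hence $h_2>1$, and both $\alpha$ and $\beta$ are positive.

During an excursion, let $n_z$ be the number of recoveries at $z$ and $t_z$ the time for which $z$ is infected. Let $n_e$ be the number of infections across $e$ and $t_e$ the time for which $e$ has exactly one infected end. Put
$$
\sigma_z=t_z-n_z/\varepsilon,\qquad\sigma_e=n_e/w-t_e .
$$
Then $\sum|\sigma_z|+\sum|\sigma_e|\le CW$. The mean number of jumps of a given kind equals the mean time integral of their rate under $\hat{\mathbb P}$. Using Eq. (9) and lattice symmetry, we find
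$$
\hat{\mathbb E}\sum_z\sigma_z=\mu\alpha,\qquad\hat{\mathbb E}\sum_{e\parallel\mathbf e_i}\sigma_e=\mu\beta\quad(i=1,\dots,d). \tag{A4}
$$
In particular, $\alpha$ and $\beta$ are finite.

## Appendix B: Derivation of the effective Hamiltonian

Here we prove Eqs. (14)–(16). Throughout, $0\le V\le u$, with $u$ small.

*Comparison of $H$ and $H'$.* The Fourier symbols of $\Theta$ and $-\nabla^2$ are
$$
\Theta(k)=\mu^{-1}\big(1-\hat{\mathbb E}\cos k\cdot X\big),\qquad\Omega(k)=2\sum_i(1-\cos k_i).
$$
Lattice symmetry, Eq. (8) and the positive probability of nearest-neighbour steps give
$$
\Theta(k)\ge c\,\Omega(k),\qquad|\Theta(k)-D\Omega(k)|\le C\,\Omega(k)^2 . \tag{B1}
$$
Take normalized $f_n$ with $\|(H-E_0)f_n\|\to0$. Since $E_0\le u$ and $\|Vf_n\|^2\le u(f_n,Hf_n)$, we have $D\|\nabla^2f_n\|\le2\sqrt{uE_0}+o(1)$. Equation (B1) then gives $\inf\operatorname{spec}H'\le(1+Cu)E_0$. The reverse bound follows by exchanging the two operators and using $\|\nabla^2f\|\le C\|\Theta f\|$.

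*Shift estimate.* Define $\mathcal N(f)=\|\nabla f\|^2+(f,Vf)$. It is at most a constant times either $(f,Hf)$ or $(f,H'f)$. For lattice vectors with $|z|,|z'|\le n$ and $n\ge1$,
$$
\sum_xV_x\,\big|f(x+z)f(x+z')-f(x)^2\big|\le Cn^2\sqrt u\,\mathcal N(f). \tag{B2}
$$
Indeed, the differences $f(\cdot+z)-f$ and $f(\cdot+z')-f$ have norm at most $Cn\|\nabla f\|$. Expanding in these differences and using the Cauchy–Schwarz inequality bounds the sum by $Cn\sqrt u\,(f,Vf)^{1/2}\|\nabla f\|+Cn^2u\|\nabla f\|^2$.

*Quadratic form.* Record in each excursion the bond used by every infection. The ratio of the two probability densities is given by
$$
\ln L_x=\sum_z\Big[n_z\ln\Big(1+\frac{a_{x+z}}\varepsilon\Big)-a_{x+z}t_z\Big]+\sum_e\Big[n_e\ln\Big(1-\frac{b_{x+e}}w\Big)+b_{x+e}t_e\Big].
$$
Only defects attached to sites within distance $W$ of $x$ occur. Define
$$
V_x^*=\max_{|z|\le W}V_{x+z},\qquad Y_x=\sum_za_{x+z}\sigma_z+\sum_eb_{x+e}\sigma_e .
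$$
Then $|Y_x|\le CWV_x^*$ and $|\ln L_x+Y_x|\le CW(V_x^*)^2$. Let $Z_x$ stand for either $e^{ET}L_x$ or $1+ET+\ln L_x$. In both cases, for $|E|\le2u$,
$$
|Z_x-(1+ET-Y_x)|\le CuW^2e^{CuW}\big(|E|+V_x^*\big). \tag{B3}
$$

Insert this expansion in
$$
\mathcal F(f)=1-\hat{\mathbb E}\sum_xf(x)f(x+X)Z_x,\qquad\|f\|=1 .
$$
All the averages of functions of $W$ below are finite by Eq. (8). There are four contributions.

(i) Since $\sum_xf(x)f(x+X)=1-\frac12\|f(\cdot+X)-f\|^2$, the constant terms give $\mu(f,\Theta f)$.

(ii) By the same identity, the term $ET$ gives $-\mu E+O(u\|\nabla f\|^2)$.

(iii) In the term $Y_x$, replace $f(x)f(x+X)$ by the value of $f^2$ at the site to which the defect is attached. By Eq. (B2), the total error is at most $CW^3\sqrt u\,\mathcal N(f)$. By Eq. (A4), the average of what remains is exactly $\mu(f,Vf)$.

(iv) The bound $V_x^*\le\sum_{|z|\le W}V_{x+z}$ and Eq. (B2) give $\sum_x|f(x)f(x+X)|V_x^*\le CW^{d+2}\mathcal N(f)$. The remainder (B3) therefore contributes $O[u|E|+u\,\mathcal N(f)]$.

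For both choices of $Z_x$, we conclude that
$$
\mu^{-1}\mathcal F(f)=[1+O(\sqrt u)]\,(f,H'f)-[1+O(u)]\,E . \tag{B4}
$$
The first choice is Eq. (14).

*Proof of Eq. (15).* Take $E=(1-C'\sqrt u)E_0-1/t$, with $C'$ large and $t\ge1/u$. Then $(f,(1-K)f)\ge(\mu/2t)\|f\|^2$ for all real $f$. Let $K_B$ be the restriction of $K$ to the ball $B$ of radius $C_1t$ around $x$. Testing the inequality on the Perron–Frobenius eigenvector shows that this non-negative matrix has spectral radius below one. The same inequality gives
$$
\Big\|\sum_{n\ge0}K_B^n\Big\|=\|(1-K_B)^{-1}\|\le2t/\mu .
$$

The epidemic can die only from a state with one infected site. Its history therefore consists of some number of excursions, followed by the recovery of a single site $y$. In the average of $e^{(\gamma+E)\tau}$, where $\tau$ is the extinction time, this last stage contributes the factor
$$
\frac{\varepsilon_y}{\varepsilon_y+\sum_{e\ni y}w_e-\gamma-E}.
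$$
For small $u$ this is positive and bounded, because $\gamma\le\varepsilon$. By the strong Markov property,
$$
\mathbb E_x\big[e^{(\gamma+E)\tau};\ \xi\text{ stays in }B\big]\le C\sum_{n,y}K_B^n(x,y)\le Ct\,|B|^{1/2}.
$$
Markov's inequality, the bound $|\xi_t|\le|B|$ on this event, and Eq. (A2) for its complement give Eq. (15).

*Proof of Eq. (16).* Let $E$ be the right-hand side of Eq. (16), and set the defects attached to sites outside $U$ to zero. For $x,y$ in the support of $f$, define $K^\circ(x,y)$ by Eq. (12) with the extra restriction $W\le r$. Such excursions have the same weights in the process restricted to $U$.

The function $p(z)=\hat{\mathbb P}(W\le r,X=z)$ is even. Let $m(x,y)$ be the mean of $ET+\ln L_x$ conditional on $W\le r$ and $X=y-x$. Jensen's inequality gives $K^\circ(x,y)\ge p(y-x)e^{m(x,y)}$. The geometric symmetrization [22] of $K^\circ$ thus obeys
$$
S(x,y)\equiv\sqrt{K^\circ(x,y)K^\circ(y,x)}\ge p(y-x)\Big[1+\frac{m(x,y)+m(y,x)}2\Big].
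$$
Removing the restriction $W\le r$ from the resulting quadratic form changes it by at most $Ce^{-cr}$. Equation (B4), with the second choice of $Z_x$, then gives
$$
(f,Sf)\ge1-\mathcal F(f)-Ce^{-cr}\ge1,
$$
if the constant in Eq. (16) is large enough.

The symmetric non-negative matrix $S$ therefore has an eigenvalue of at least one, so $\sum_{x,y}S^n(x,y)\ge1$ for every $n$. Applying the arithmetic–geometric mean inequality to each path and its reverse gives $\sum_{x,y}(K^\circ)^n(x,y)\ge1$ as well. A single site recovers before infecting a neighbour with probability at least $\varepsilon/(\varepsilon+2dw)$. Summing over $n$, we find $\sum_x\mathbb E_xe^{(\gamma+E)\tau}=\infty$ for the process restricted to $U$. This is possible only if $\Gamma_U\le\gamma+E$.

## Appendix C: Probability of the optimal fluctuation

This Appendix proves Eqs. (22)–(24) and (27). We call the integral minimized in Eq. (18) the energy of the pair $(g,v)$, and $\int\psi(v)$ its cost. By the Pólya–Szegő and Hardy–Littlewood rearrangement inequalities [23], it suffices to consider radial pairs with $g\ge0$ non-increasing and $v$ non-decreasing.

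*Properties of $\mathcal E$.* Contracting a pair by the linear factor $\theta^{1/d}$ multiplies its cost by $\theta$ and its energy by at most $\theta^{-2/d}$. This gives the second part of Eq. (22).

Let $\zeta(b)$ be the bottom of the spectrum of $-D\nabla^2+b\mathbf 1_{|y|>1}$ in $\mathbb R^d$. It is positive for $b>0$ and increases to $D\kappa_d$ as $b\to\infty$. If $0<\psi(v_0)<\infty$ and $\omega_d\rho^d\psi(v_0)=s$, then
$$
\rho^{-2}\zeta(v_0\rho^2)\le\mathcal E(s)\le D\kappa_d\rho^{-2}+v_0 . \tag{C1}
$$
For the upper bound, take $v=v_0$ in a ball of radius $\rho$ and $v=\infty$ outside. For the lower bound, note that the set $\{v\le v_0\}$ has volume at most $\omega_d\rho^d$, and rearrange.

With $v_0>0$ fixed and small, Eq. (C1) shows that $\mathcal E(s)\ge cs^{-2/d}$ and $\mathcal E(s)\to0$. It also gives
$$
s^{2/d}\mathcal E(s)\to\infty\qquad\text{if }\psi(0)=\infty . \tag{C2}
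$$
To obtain Eq. (27), put $v_0=b\rho_s^{-2}$, so that $\rho\sim\rho_s$. After taking $s\to\infty$, let $b\to\infty$ in the lower bound and $b\to0$ in the upper bound.

*Proof of Eq. (23).* Write $E=\mathcal E(s)$ and $r=E^{-1/4}$. Fix $u$ so small that $\psi(u)>0$ and $C\sqrt u\le\delta/3$ in Eq. (16). Take a radial pair $(g,v)$ with cost at most $s$ and energy at most $(1+\delta/3)E$. The set $\{v\le u\}$ is a ball whose radius $\rho$ obeys $\omega_d\rho^d\le s/\psi(u)$. Outside it, $\int g^2\le2E/u$.

Let $U=\{x\in\mathbb Z^d:|x|+\sqrt d<\rho\}$, and consider the event
$$
V_x\le v(|x|+\sqrt d)\quad\text{for all }x\in U. \tag{C3}
$$
On this event $V\le u$ in $U$. For $y$ in the unit cell $x+[0,1)^d$, we have $\psi(v(|x|+\sqrt d))\le\psi(v(|y|))$. The event therefore has probability at least $e^{-s}$.

To construct a trial function, multiply $g$ by a cutoff which falls linearly from one at $|y|=\rho$ to zero at $|y|=\rho+r$. The result $g_0$ satisfies
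$$
\|g_0\|=1-o(1),\qquad\|\nabla g_0\|\le\|\nabla g\|+r^{-1}\sqrt{2E/u}.
$$
Next shift both radial profiles inwards, by setting $g_1(y)=g_0(|y|+3r)$ and $v_1(y)=v(|y|+3r)$. Neither term of the energy increases, since the radial volume element is non-decreasing. For the same reason, $\|g_1-g_0\|\le3r\|\nabla g_0\|=o(1)$.

Let $f(x)$ be the average of $g_1$ over the cell of $x$. The Poincaré inequality gives $\|f\|=1-o(1)$. On the event (C3) we have $V_x\le v_1$ throughout the cell of $x\in U$, for large $s$. Jensen's inequality then gives
$$
(f,Vf)\le\int v_1g_1^2\,dy,\qquad(f,\Theta f)\le\frac1{2\mu}\hat{\mathbb E}\,\|X\cdot\nabla g_1\|^2=D\|\nabla g_1\|^2 .
$$
Since $g_1$ vanishes for $|y|\ge\rho-2r$, the set $U$ contains all sites within distance $r$ of the support of $f$. Also $e^{-cr}=o(E)$. Equation (16) now gives $\Gamma_U-\gamma\le[(1+\delta/3)^2+o(1)]E$, which proves Eq. (23).

*Proof of Eq. (24).* Again write $E=\mathcal E(s)$, and suppose that $E_\Lambda\le(1-\delta)E$. The constants $k$, $\ell$ and $u$ below are chosen in this order, before $s\to\infty$.

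Take a partition of unity $\sum_j\varphi_j^2=1$, supported on cubes of side of order $kE^{-1/2}$ with bounded overlap, such that $\sum_j[\varphi_j(x)-\varphi_j(y)]^2\le CE/k^2$ for neighbours $x,y$. The IMS localization formula [24] for the truncated Hamiltonian reads
$$
\sum_j(\varphi_jf,H\varphi_jf)=(f,Hf)+D\sum_{\{x,y\}}f(x)f(y)\sum_j[\varphi_j(x)-\varphi_j(y)]^2,
$$
where the outer sum on the right runs over bonds. For large $k$, one of the cubes, $Q$, thus supports a normalized function $f$ with $(f,Hf)\le(1-3\delta/4)E$. Since $E<u$, this cube meets $\Lambda$, which leaves at most $CN$ choices. The inequality remains true if the potential is lowered to $\min(V_x,u)$ everywhere. It suffices to bound the probability of this last event, for a given $Q$, by $e^{-(1-\delta)s}$.

Extend $f$ to a step function $\tilde f$ on unit cells, and let $g$ be its convolution with the indicator of a unit cell. Then $\|\nabla g\|\le\|\nabla f\|$ and $\|g-\tilde f\|\le C\|\nabla f\|$. Divide the lattice into blocks of side $\ell$. Let $Q^+$ be a cube made of blocks which contains all cells within distance $2\sqrt d$ of $Q$, with
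$$
|Q^+|\le Ck^dE^{-d/2}\le Ck^ds .
$$
Define $v$ as the block average of $\min(V_x,u)$ in $Q^+$, and as $\infty$ outside. By Eq. (B2), block averaging changes the potential energy by at most $C\ell^2\sqrt u\,E$. Replacing $\tilde f$ by $g$ changes it by at most $C\sqrt u\,E$ when $u$ is small, and $\|g\|=1-o(1)$. For small $u$, the normalized pair $(g,v)$ therefore satisfies
$$
\int\big(D|\nabla g|^2+vg^2\big)\,dy\le(1-\delta/2)\,\mathcal E(s). \tag{C4}
$$

Suppose first that $\psi(0)=\infty$, and take $\ell=1$. By Eqs. (18) and (C4), the cost of $v$ exceeds $s$. Equation (C2) gives $|Q^+|=o(s)$, so that
$$
\sum_{x\in Q^+}\psi(V_x)>s-\psi(u)|Q^+|=[1-o(1)]\,s .
$$
By definition (17), $\mathrm{Prob}[\psi(V_x)\ge z]\le e^{-z}$, and hence $\langle e^{(1-\delta/2)\psi(V_x)}\rangle\le2/\delta$. The exponential Chebyshev inequality bounds the required probability by
$$
(2/\delta)^{|Q^+|}\,e^{-(1-\delta/2)[1-o(1)]s}\le e^{-(1-\delta)s}.
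$$

Suppose now that $\psi(0)<\infty$. Choose $\ell$ so large that $2^{|Q^+|/\ell^d}\le e^{\delta s/2}$. After fixing $u$, choose $v_0>0$ so small that a block has $v\le v_0$ with probability at most $\exp[-(1-\delta/2)\psi(0)\ell^d]$. This is possible because that probability tends to $e^{-\psi(0)\ell^d}$ as $v_0\to0$.

The total volume of such blocks in $Q^+$ must exceed $s/\psi(0)\equiv\omega_d\rho^d$. Otherwise, rearrangement would bound the energy from below by $\rho^{-2}\zeta(v_0\rho^2)\sim D\kappa_d\rho^{-2}$. This contradicts Eq. (C4), since $\mathcal E(s)\le D\kappa_d\rho^{-2}$ by Eq. (C1). Summing over all possible sets of blocks bounds the probability by
$$
2^{|Q^+|/\ell^d}\,e^{-(1-\delta/2)s}\le e^{-(1-\delta)s},
$$
which completes the proof of Eq. (24).
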